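\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,bottom=3cm,top=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bt}{{\boldsymbol{t}}}

\begin{document}
\title[A short proof of nonclassifiability]{A short proof of the
nonclassifiability\\ of UHF $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardella and Lupini showed that countable structures cannot classify the
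simple, separable, monotracial UHF $L^p$-operator algebras up to (complete)
isomorphism or (complete) commensurability. We deduce this from Hjorth's
turbulence theorem and two elementary matrix estimates, with no use of
$K$-theory or of perturbation results for homomorphisms. The proof also
removes the arithmetic hypothesis on the sizes of the matrix factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\in[1,\infty)$, and write $\N=\{1,2,\ldots\}$. In this paper an
\emph{$L^p$-operator algebra} is a separable closed unital subalgebra $A$ of
$B(L^p(\lambda))$, where $\lambda$ is a probability measure on a standard
Borel space. The algebra $M_k(A)$ is normed by its action on the
$\ell^p$-direct sum of $k$ copies of $L^p(\lambda)$. A homomorphism is
\emph{completely bounded} if the maps that it induces on $k\times k$ matrices
are bounded uniformly in $k$. We call $A$ \emph{simple} if its only closed
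two-sided ideals are $0$ and $A$, and \emph{monotracial} if exactly one
bounded linear functional $\tau$ on $A$ satisfies $\tau(1)=1$ and
$\tau(ab)=\tau(ba)$ for all $a,b\in A$.

\begin{definition}
Two $L^p$-operator algebras are \emph{(completely) commensurable} if each
admits a (completely) bounded unital homomorphism into the other. They are
\emph{(completely) isomorphic} if the two homomorphisms can be chosen to be
mutually inverse.
\end{definition}

An $L^p$-operator algebra is \emph{UHF} if it is the closure of an increasing
union of unital copies of full matrix algebras. The examples that concern us
were constructed by Phillips \cite[Section 5]{Ph-iso}. Given a sequence
$\bd=(d_n)_{n\in\N}$ in $\N$, put
\[
F_n=M_{d_1}\otimes\cdots\otimes M_{d_n}
\qquad\text{and}\qquad
M_\bd=\bigcup_{n\in\N}F_n,
\]
with inclusions $x\mapsto x\otimes1$. Let
$\bg=(\gamma_n)_{n\in\N}\in[1,\infty)^\N$. Represent $M_{d_n}$ by
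\[
x\mapsto\bigoplus_w wxw^{-1},
\]
where $w$ runs over the diagonal matrices with diagonal entries in
$[1,\gamma_n]\cap\mathbb{Q}$. This direct sum acts on $L^p(\lambda_n)$, where
$\lambda_n$ is a probability measure on a disjoint union of copies of
$\{0,\ldots,d_n-1\}$, one for each $w$, which is a positive multiple of
counting measure on each copy. The tensor product of these representations is
a representation of $M_\bd$ on $L^p(\bigotimes_n\lambda_n)$.

\begin{definition}
The closure of the range of this representation is denoted by $A^\bg$. It is
said to be of \emph{tensor product type $\bd$} and to be \emph{obtained from a
diagonal system of similarities}.
\end{definition}

Phillips proved that these algebras are simple and monotracial
\cite[Theorem 3.19(3)]{Ph-simple}; a direct verification is included in
Remark~\ref{Remark:simple}. He also found uncountably many isomorphism types
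among them, and asked for classifying invariants
\cite[Problem 5.15]{Ph-iso}. Gardella and Lupini \cite{GL} showed that
countable structures cannot serve this purpose. We prove their theorem in the
following form.

\begin{theorem}\label{Theorem:main}
Let $p\in[1,\infty)$, and let $\bd$ be a sequence in $\N$ with $d_n\geq2$ for
infinitely many $n$. On the algebras $A^\bg$ of tensor product type $\bd$,
for $\bg\in[1,\infty)^\N$, none of the following relations is classifiable by
countable structures:
\begin{enumerate}
\item complete isomorphism;
\item isomorphism;
\item complete commensurability;
\item commensurability.
\end{enumerate}
In particular, the same is true on the class of all simple, separable,
monotracial UHF $L^p$-operator algebras.
\end{theorem}

In \cite[Theorem 1.5]{GL} it is assumed that no term of $\bd$ divides
another, which forces $d_n\geq2$ for every $n$. The hypothesis above says
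only that the algebras are infinite-dimensional. It allows, for example, the
constant sequence $d_n=2$.

As in \cite{GL}, we parametrize a family of algebras by real sequences, check
that summable changes of the parameter preserve the algebra, and show that
commensurability classes are meager. The difficulty is in the last step.
In \cite{GL} it rests on a perturbation lemma, adapted from
\cite[Lemmas 5.8 and 5.11]{Ph-iso}, which removes one tensor factor from the
codomain of a homomorphism. A contradiction is then obtained by computing
$K_0$ of the remaining infinite tensor product.\footnote{In the arXiv version
of \cite{GL}, this computation uses a prime factor of $d_n$ that divides no
other term of $\bd$. Such a prime exists when the terms are pairwise coprime,
but the stated hypothesis does not provide one: consider an enumeration of
the products of two distinct primes. Theorem~\ref{Theorem:main} covers these
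sequences too.}

We keep the idea behind Phillips' lemmas, that large diagonal similarities
make off-diagonal entries small, but apply it to \emph{all the factors beyond
the $n$-th at once}. What remains is the finite-dimensional algebra $F_n$.
Compactness then takes the place of the perturbation lemma, and counting
dimensions takes the place of $K$-theory. To control all these factors by an
open condition, we consider only sequences with $\gamma_m\geq m$ for all $m$.
The only substantial result used without proof is Hjorth's theorem, which is
also used in \cite{GL}.

\section{Borel complexity theory}

For a countable first order language $\mathcal{L}$, let
$\mathrm{Mod}(\mathcal{L})$ be the standard Borel space of
$\mathcal{L}$-structures with universe $\N$.

\begin{definition}
Let $E$ be an equivalence relation on a standard Borel space $X$. It is
\emph{classifiable by countable structures} if, for some countable
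$\mathcal{L}$, there is a Borel map $g\colon X\to\mathrm{Mod}(\mathcal{L})$
such that $x\mathrel{E}y$ holds exactly when $g(x)\cong g(y)$.
\end{definition}

Following \cite{GL}, we view the relations in Theorem~\ref{Theorem:main} as
relations on the parameter space $[1,\infty)^\N$. A classification of a
larger class, in any coding for which $\bg\mapsto A^\bg$ is Borel, restricts
to a classification of the algebras $A^\bg$. This is how the last assertion
of the theorem follows from the first.

Give $\R^\N$ the product topology. A set is \emph{meager} if it is a
countable union of nowhere dense sets, and \emph{comeager} if it is the
complement of a meager set. Hjorth proved that the translation action of
$\ell^1$ on $\R^\N$ is turbulent, and that consequently the following holds;
see \cite[Theorem 3.18 and Proposition 3.25]{Hj}.

\begin{theorem}[Hjorth]\label{Theorem:Hjorth}
Let $\mathcal{L}$ be a countable language, and let
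$h\colon\R^\N\to\mathrm{Mod}(\mathcal{L})$ be a Borel map such that
$h(\bs)\cong h(\bt)$ whenever $\bs-\bt\in\ell^1$. Then $h$ maps some comeager
set into a single isomorphism class.
\end{theorem}

We use it through a standard criterion; compare \cite[Section 3]{Lu} and
\cite[Section 2]{GL}.

\begin{criterion}\label{Criterion}
An equivalence relation $E$ on a standard Borel space $X$ is not classifiable
by countable structures, provided that some Borel map $f\colon\R^\N\to X$ has
these two properties:
\begin{enumerate}
\item if $\bs-\bt\in\ell^1$, then $f(\bs)\mathrel{E}f(\bt)$;
\item for each $\bs$, the set $\{\bt: f(\bs)\mathrel{E}f(\bt)\}$ is meager.
\end{enumerate}
\end{criterion}

Indeed, if $g$ classified $E$, then Theorem~\ref{Theorem:Hjorth} applied to
$g\circ f$ would make one of the sets in (2) comeager, contrary to the Baire
category theorem.

\section{Nonclassification}

Fix $p$ and $\bd$ as in Theorem~\ref{Theorem:main}. For a scalar matrix $x$,
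let $\|x\|$ be its operator norm on the $\ell^p$-space of the appropriate
finite dimension. Since $\|x\otimes1\|=\|x\|$, this defines a norm on
$M_k(M_\bd)$ for each $k$. The norm of a diagonal matrix is the largest
modulus of its entries.

Let $W_\bg\subseteq M_\bd$ consist of the tensors
$w_1\otimes\cdots\otimes w_n$, for $n\in\N$, in which each $w_i$ is diagonal
with diagonal entries in $[1,\gamma_i]$. We identify $w\in W_\bg$ with
$1_{M_k}\otimes w$. The matrix norms of $A^\bg$ are given by
\begin{equation}\label{eq:norm}
\|x\|_\bg=\sup_{w\in W_\bg}\|wxw^{-1}\|
\qquad\text{for }x\in M_k(M_\bd).
\end{equation}
Indeed, by construction $x\in M_k(F_n)$ acts as the $\ell^p$-direct sum of
its conjugates by the rational tensors $w_1\otimes\cdots\otimes w_n$,
tensored with an identity operator. The identity operator does not change the
norm, by Fubini's theorem. Allowing real entries does not change the
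supremum, by continuity, and factors $w_i$ with $i>n$ commute with $x$.
Taking $w=1$ shows that $\|x\|\leq\|x\|_\bg$.

We will apply Criterion~\ref{Criterion} to the continuous map
\[
f\colon\R^\N\to[1,\infty)^\N,\qquad
f(\bt)=\bigl(m\,e^{|t_m|}\bigr)_{m\in\N}.
\]
Its first condition is checked by the factorization used in
\cite[Lemma 3.1]{GL}.

\begin{lemma}\label{Lemma:isomorphic}
If $\bs-\bt\in\ell^1$, then $A^{f(\bs)}$ and $A^{f(\bt)}$ are completely
isomorphic.
\end{lemma}

\begin{proof}
Put $\delta_m=e^{|s_m-t_m|}$ and $C=\prod_m\delta_m<\infty$. As
$f(\bs)_m\leq\delta_mf(\bt)_m$, each number in $[1,f(\bs)_m]$ is the product
of one in $[1,\delta_m]$ and one in $[1,f(\bt)_m]$. Hence each
$v\in W_{f(\bs)}$ can be written as $v=rw$, where $w\in W_{f(\bt)}$ and $r$
is diagonal with diagonal entries in $[1,C]$. For $x\in M_k(M_\bd)$ we get
\[
\|vxv^{-1}\|\leq\|r\|\,\|wxw^{-1}\|\,\|r^{-1}\|\leq C\|x\|_{f(\bt)}.
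\]
So $\|x\|_{f(\bs)}\leq C\|x\|_{f(\bt)}$. By symmetry, the identity of $M_\bd$
extends to a complete isomorphism.
\end{proof}

For the second condition, we compress $A^\bg$ to a finite corner.

\begin{lemma}\label{Lemma:corner}
Let $n\in\N$ and $c\geq1$, and suppose that $\gamma_m\geq c$ for all $m>n$.
Then there is a unital linear contraction
$\theta_n\colon A^\bg\to(F_n,\|\cdot\|)$ such that
\[
\|\theta_n(xy)-\theta_n(x)\theta_n(y)\|\leq c^{-1}\|x\|_\bg\|y\|_\bg
\qquad\text{for all }x,y\in A^\bg.
\]
\end{lemma}

\begin{proof}
Define a unital linear map $\theta_n\colon M_\bd\to F_n$ by replacing each
tensor factor beyond the $n$-th with its upper left entry:
\[
\theta_n(a\otimes b_{n+1}\otimes\cdots\otimes b_N)
=(b_{n+1})_{00}\cdots(b_N)_{00}\,a
\qquad\text{for }a\in F_n.
\]
Given $x,y\in F_N$ with $N>n$, consider the diagonal matrices
\[
q=1_{F_n}\otimes\bigotimes_{m=n+1}^N\operatorname{diag}(1,0,\ldots,0),
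\qquad
w=1_{F_n}\otimes\bigotimes_{m=n+1}^N\operatorname{diag}(1,c,\ldots,c).
\]
Under the isometric identification of the corner $qF_Nq$ with $F_n$, we have
$\theta_n(x)=qxq$. In particular, $\|\theta_n(x)\|\leq\|x\|\leq\|x\|_\bg$.

The matrix $w$ belongs to $W_\bg$. Its diagonal entries equal $1$ on the
support of $q$, and are at least $c$ elsewhere. Thus $w^{-1}q=q$ and
$\|(1-q)w^{-1}\|\leq c^{-1}$, so \eqref{eq:norm} gives
\[
\|(1-q)yq\|=\|(1-q)w^{-1}(wyw^{-1})q\|\leq c^{-1}\|y\|_\bg.
\]
It follows that
\[
\|\theta_n(xy)-\theta_n(x)\theta_n(y)\|=\|qx(1-q)yq\|
\leq c^{-1}\|x\|_\bg\|y\|_\bg.
\]
Now extend $\theta_n$ to $A^\bg$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Each of the four relations is implied by complete isomorphism and implies
commensurability. By Lemma~\ref{Lemma:isomorphic} and
Criterion~\ref{Criterion}, it therefore suffices to fix $B=A^{f(\bs)}$ and
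$L\in\N$, and to show that
\[
S=\{\bt\in\R^\N:\text{there is a unital homomorphism }
B\to A^{f(\bt)}\text{ of norm at most }L\}
\]
is nowhere dense.

Suppose not. Then $S$ is dense in $U\times\R\times\R\times\cdots$ for some
$n\in\N$ and some nonempty open set $U\subseteq\R^n$. Given $k\in\N$, we can
thus choose $\bt\in S$ satisfying the finitely many open conditions
$|t_m|>\log k$ for $n<m\leq k$. Then $f(\bt)_m=me^{|t_m|}\geq k$ for
\emph{every} $m>n$, since this is automatic when $m>k$. Compose a unital
homomorphism $B\to A^{f(\bt)}$ of norm at most $L$ with the map from
Lemma~\ref{Lemma:corner}. The result is a unital linear map
$\psi_k\colon B\to F_n$ such that $\|\psi_k\|\leq L$ and
\[
\|\psi_k(ab)-\psi_k(a)\psi_k(b)\|\leq\frac{L^2}{k}\,\|a\|_B\|b\|_B
\qquad\text{for all }a,b\in B.
\]

The integer $n$ does not depend on $k$, and closed balls in $F_n$ are
compact. By Tychonoff's theorem, $(\psi_k)_{k\in\N}$ has a pointwise
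convergent subnet. Its limit is a unital homomorphism $\psi\colon B\to F_n$.
Choose $N$ with $\dim F_N>\dim F_n$. The unital subalgebra $F_N$ of $B$ is a
full matrix algebra, so $\psi$ is injective on it. This is a contradiction.
\end{proof}

For completeness, we verify the result of Phillips quoted in Section~1.

\begin{remark}\label{Remark:simple}
Every $A^\bg$ is monotracial and simple. The normalized matrix trace on
$M_\bd$ satisfies $|\tau(x)|\leq\|x\|\leq\|x\|_\bg$, so it extends to
$A^\bg$. There is no other normalized trace, because each $F_n$ has only one.

For simplicity, note that the maps $\theta_n$ from the proof of
Lemma~\ref{Lemma:corner} are defined for every $\bg$, are $F_n$-bimodule
maps, and are contractive for $\|\cdot\|$. By \eqref{eq:norm}, they satisfy
$\|\theta_n(x)\|_\bg\leq\|x\|_\bg$. Since $\theta_n$ fixes $F_n$, it follows
that $\theta_n(a)\to a$ for all $a\in A^\bg$. Let $\omega$ be the contractive
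functional on $A^\bg$ which sends each matrix in $M_\bd$ to its upper left
entry. Let $I$ be a proper closed ideal, and write $e_{ij}$ for the matrix
units of $F_n$. As $I\cap F_n=0$ and $\|e_{00}\|_\bg=1$, the identity
$e_{00}xe_{00}=\omega(x)e_{00}$, read in $A^\bg/I$, gives
$|\omega(x)|\leq\|x+I\|$ for $x\in F_n$. This holds for all $n$, so $\omega$
vanishes on $I$. For $a\in I$, all the entries $\omega(e_{0i}ae_{j0})$ of
$\theta_n(a)$ are then zero, and hence $a=\lim_n\theta_n(a)=0$.
\end{remark}

\begin{thebibliography}{Ph13b}

\bibitem[GL16]{GL}
E.~Gardella and M.~Lupini, \emph{Nonclassifiability of UHF $L^p$-operator
algebras}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2081--2091.
Statements are cited as they appear in arXiv:1502.05573.

\bibitem[Hj00]{Hj}
G.~Hjorth, \emph{Classification and orbit equivalence relations},
Mathematical Surveys and Monographs, vol.~75, American Mathematical Society,
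Providence, RI, 2000.

\bibitem[Lu14]{Lu}
M.~Lupini, \emph{Unitary equivalence of automorphisms of separable
C*-algebras}, Adv. Math. \textbf{262} (2014), 1002--1034.

\bibitem[Ph13a]{Ph-iso}
N.~C. Phillips, \emph{Isomorphism, nonisomorphism, and amenability of $L^p$
UHF algebras}, arXiv:1309.3694 (2013).

\bibitem[Ph13b]{Ph-simple}
N.~C. Phillips, \emph{Simplicity of UHF and Cuntz algebras on $L^p$ spaces},
arXiv:1309.0115 (2013).

\end{thebibliography}

\end{document}
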